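# Differences and sums of composition operators on Bergman spaces with one-sided doubling weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<q\le p<\infty$, we characterize the bounded and the compact finite sums of weighted composition operators from $A^p_\omega$ to $L^q_\nu$. The result holds for every one-sided doubling weight when $q>2$, and for every two-sided doubling weight for all $q$. This range is exact for our criterion. For differences with $q\le2$, we prove upper and lower bounds that differ by an optimal iterated logarithm. We also answer a question of Liu, Rättyä and Wu: their criterion is valid precisely for the two-sided doubling weights.

## 1. Introduction

Let $\omega$ be a radial weight on $\mathbb D$ with $\widehat\omega(r)=\int_r^1\omega>0$. We write $\omega\in\widehat{\mathcal D}$ if $\widehat\omega(r)\lesssim\widehat\omega(\frac{1+r}2)$. We write $\omega\in\mathcal D$ if, in addition, $\widehat\omega(r)\ge C\widehat\omega(1-\frac{1-r}K)$ for some $C,K>1$. For maps $\varphi,\psi$ into $\mathbb D$, put
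$$\delta=\frac{\psi-\varphi}{1-\overline\psi\varphi},\qquad \beta=\log\frac{1+|\delta|}{1-|\delta|}.$$

### Previous results

Extending work of Moorhouse and Saukko, Liu, Rättyä and Wu [LRW, Theorem 1] proved that for $q<p$ and $\omega\in\mathcal D$ the following are equivalent:

1. $C_\varphi-C_\psi:A^p_\omega\to L^q_\nu$ is bounded.
2. It is compact.
3. $\delta C_\varphi$ and $\delta C_\psi$ are bounded.

They also proved (1)⇔(3) for $p=q$, $\omega\in\mathcal D$, and for $p<q$, $\omega\in\widehat{\mathcal D}$. They asked whether (1) implies (3) when $q\le p$ and $\omega\in\widehat{\mathcal D}\setminus\mathcal D$.

Differences of two weighted composition operators were characterized for standard weights in [CCKY]. Chen, and Hu, Li and Shi, extended this to $\omega\in\mathcal D$; see [HLS] and its introduction. Compact linear combinations with constant coefficients were studied in [CKW].

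The closest result beyond $\mathcal D$ that I know is due to Li and Shi [LS]. They consider $f\mapsto f(z)-f(w)$ from $H^p$ to $L^p(\mu)$, with equal exponents and $\mu$ a finite measure on $\overline{\mathbb D}^2$. They show that kernel tests, and local integral tests originating in [CCKP], characterize boundedness and compactness for $p>2$ and fail for $p\le2$. For $p\ge1$ they also give criteria that quantify over step functions or Cauchy potentials.

### New results

Let $m$ be normalized arc length on $\mathbb T$, and $|I|=m(I)$. We identify $\omega$ with the measure $\omega\,dA$. Call $\omega$ *admissible* if $\omega\in\widehat{\mathcal D}$ or $\omega=m$. In the latter case $A^p_\omega$ means $H^p$, and $m\notin\mathcal D$.

For an open arc $I$ with centre $\xi_I$, put
$$S(I)=\{r\xi:\xi\in I,\ 1-|I|<r\le1\},\qquad a_I=(1-|I|)\xi_I,$$
$$k_I(z)=\frac{|I|}{1-\overline{a_I}z},\qquad K_I=k_I^\gamma .$$
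We allow $I=\mathbb T$, with $S(\mathbb T)=\overline{\mathbb D}$ and $a_{\mathbb T}=0$. The exponent $\gamma$ is any sufficiently large integer, specified in Section 2.

Throughout, $0<q\le p<\infty$. For a nonnegative function $F$ on arcs, define
$$F^*(\zeta)=\sup_{I:\,\zeta\in S(I)}\frac{F(I)}{\omega(S(I))},\qquad [F]=\|F^*\|_{L^{p/(p-q)}(\omega)},\qquad F_\varepsilon(I)=F(I)1_{\{|I|\le\varepsilon\}}.$$
For $p=q$ this means $[F]=\sup_IF(I)/\omega(S(I))$.

Let $(\Omega,\nu)$ be σ-finite, and let $u_j:\Omega\to\mathbb C$ and $\varphi_j:\Omega\to\mathbb D$ be measurable. We study
$$Tf=\sum_{j=1}^nu_j\,f\circ\varphi_j,\qquad T:A^p_\omega\to L^q_\nu .$$
For $T=C_\varphi-C_\psi$ we also use
$$d_I=1_{\{\varphi\in\overline{S(I)}\text{ or }\psi\in\overline{S(I)}\}}\min\Big(1,\frac{|\varphi-\psi|}{|I|}\Big),\qquad G(I)=\int d_I^q\,d\nu .$$

**Theorem A.** *Let $\omega$ be admissible, and suppose that $q>2$ or $\omega\in\mathcal D$. Put $F(I)=\|TK_I\|_{L^q_\nu}^q$. Then*
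$$\|T\|^q\asymp[F].$$
*Moreover, $T$ is compact if and only if $[F]<\infty$ and $[F_\varepsilon]\to0$ as $\varepsilon\to0$. For $T=C_\varphi-C_\psi$, both statements also hold with $G$ in place of $F$.*

So beyond $\mathcal D$, the factor $|\delta|$ is replaced by a distance that depends on the scale. Compared with [LRW, HLS], Theorem A allows any number of terms and removes reverse doubling for $q>2$. Compared with the tests in [LS], it adds $q<p$, all weights in $\widehat{\mathcal D}$, and arbitrary weighted sums. Our symbols take values in the open disc, as in [LRW].

**Theorem B.**

(a) *For every $\omega\in\widehat{\mathcal D}\setminus\mathcal D$ and all $q\le p$, there are analytic self-maps $\varphi,\psi$ of $\mathbb D$ and a finite measure $\nu$ on $\mathbb D$ such that $C_\varphi-C_\psi$ is compact, while $\delta C_\varphi$ and $\delta C_\psi$ are unbounded.*

(b) *For $q<p$ and every radial weight, every bounded $T$ is compact.*

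Part (a) answers the question of [LRW] negatively for every weight and every pair of exponents concerned.

For countably supported families $b=(b_I)$ of nonnegative numbers, put
$$\|b\|_{p,s}=\Big\|\Big(\sum_Ib_I^s1_{S(I)}\Big)^{1/s}\Big\|_{L^p(\omega)},\qquad \mathcal R(\nu)=\sup_{\|b\|_{p,2}\le1}\int\Big(\sum_Ib_I^2d_I^2\Big)^{q/2}d\nu .$$
Let $L(t)=\log\log(e^e+t)$.

**Theorem C.** *Let $\omega$ be admissible, $q\le\min(2,p)$, and $T=C_\varphi-C_\psi$.*

(a) *We have*
$$\mathcal R(\nu)\lesssim\|T\|^q\lesssim\mathcal R\big(L(\beta)^{q/2}\nu\big).$$
*If $q=2$, then $\mathcal R(\nu)\asymp[G]$.*

(b) *Let $\omega\in\widehat{\mathcal D}\setminus\mathcal D$, and let $\Phi\ge1$ be nondecreasing with $\Phi=o(L)$ at infinity. There are analytic self-maps $\varphi,\psi$ and a finite measure $\nu$ on $\mathbb D$ such that $\mathcal R(\Phi(\beta)^{q/2}\nu)$, $[F]$ and $[G]$ are finite, but $T$ is unbounded.*

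Thus the range in Theorem A is exact, and the factor $L$ is optimal. I do not obtain a single necessary and sufficient condition when $q\le2$ and $\omega\notin\mathcal D$.

Several ideas are borrowed. Testing with random signs is Luecking's method [Lu]. Variation along dyadic chains, and square variation as a source of counterexamples, are used in [LS]. Comparison with martingales follows [JSW]. The iterated logarithm in square variation goes back to Taylor and Qian; see [LL].

Implicit constants depend only on $p,q,n,\gamma,\omega$ and on auxiliary exponents.

## 2. Grids and maximal functions

Put $W(t)=\omega(\{|z|>1-t\})$. Then $\omega(S(I))=|I|W(|I|)$ and $W(2t)\lesssim W(t)$. For weights, $W(t)\asymp\widehat\omega(1-t)$ when $t\le1$. By iteration, $\omega\in\widehat{\mathcal D}$ belongs to $\mathcal D$ if and only if, for some $N$,
$$W(2^{-k-N})\le\tfrac12W(2^{-k})\qquad\text{for all }k\ge0.\tag{2.1}$$

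Let $tI$ denote the concentric dilate of $I$, equal to $\mathbb T$ if $t|I|\ge1$. By Vitali's lemma and doubling, every family $\mathcal F$ of arcs has a disjoint subfamily $\mathcal F'$ such that, for each fixed $C\geq 1$,
$$\omega\Big(\bigcup_{I\in\mathcal F}S(CI)\Big)\lesssim\sum_{I\in\mathcal F'}\omega(S(I)).\tag{2.2}$$

Fix an odd integer $\kappa>\max(2,n(n-1))$. For $0\le g<\kappa$, let $\mathcal G_g$ be the grid of half-open dyadic arcs rotated by the angle $2\pi g/\kappa$. Arcs of generation $k$ have length $2^{-k}$. Endpoints are disregarded when forming $S(I)$.

For $I\in\mathcal G_g$, define
$$B_I=\{r\xi:\xi\in I,\ 0<1-r\le2^{-g/\kappa}|I|\}\quad(I\ne\mathbb T),\qquad B_{\mathbb T}=\mathbb D .$$
Let $Q_I$ be $B_I$ with the boxes of the two children of $I$ removed. The sets $Q_I$ partition $\mathbb D$. The convex set
$$U_I=\{z:|z-a_I|<6|I|,\ |z|<1-|I|/8\}$$
contains $a_I$, the points $a_{I'}$ of the children $I'$, and the discs $D(z,|I|/8)$ for $z\in Q_I$.

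**Lemma 1.** *There is $\eta>0$ with the following property. For any $z_1,\dots,z_n\in\mathbb D$, some grid is* good, *meaning that for all its arcs $I$,*
$$z_i\in B_I,\quad z_j\notin B_I\quad\Longrightarrow\quad|z_i-z_j|\ge\eta|I|.$$

*Proof.* Fix a pair $\{z,z'\}$. Suppose it violates the condition for an arc $I\in\mathcal G_g$ of generation $k$. Then $k\ge1$, and $|z|,|z'|\ge1/4$ if $\eta$ is small. There are two cases.

In the first, $2^{-k-g/\kappa}$ lies between $1-|z|$ and $1-|z'|$. Both numbers then equal $2^{-k-g/\kappa}(1+O(\eta))$. For small $\eta$ this determines $g$.

In the second, the short closed arc from $z/|z|$ to $z'/|z'|$ has length $O(\eta2^{-k})$ and contains an endpoint of $I$. Since $\kappa$ is odd, endpoints of generation at most $k$ in different grids are at least $2^{-k}/\kappa$ apart. If this case occurred for two grids, the larger of the two generations would give a contradiction.

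So each pair excludes at most two grids, and $\kappa>n(n-1)$. ∎

The same separation of endpoints shows that every arc $J$ lies in a grid arc of length at most $2\kappa|J|$. Hence
$$\mathcal Mh(\zeta)=\sup_{\zeta\in S(I)}\frac1{\omega(S(I))}\int_{S(I)}|h|\,d\omega$$
is dominated by a sum of $\kappa$ martingale maximal functions. These are bounded on $L^P(\ell^Q)$ for $1<P,Q<\infty$ [HNVW, §3.2]. Apply this to the functions $b_I^{1/\theta}1_{E_I}$. For any measurable sets $E_I$ and $\theta>\max(1/p,1/s)$, we get
$$\Big\|\Big(\sum b_I^s(\mathcal M1_{E_I})^{\theta s}\Big)^{1/s}\Big\|_{L^p(\omega)}\lesssim\Big\|\Big(\sum b_I^s1_{E_I}\Big)^{1/s}\Big\|_{L^p(\omega)}.\tag{2.3}$$

Choose $\alpha$ with $\omega(S(tI))\lesssim t^\alpha\omega(S(I))$ for $t\ge1$. Each $\zeta$ lies in $S(tI)$ for some $t\asymp1/|k_I(\zeta)|$. Therefore $|k_I|^\alpha\lesssim\mathcal M1_{S(I)}$. We require $\gamma-1>\alpha\max(1/q,1/2)$. Then
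$$\Big\|\Big(\sum b_I^s|k_I|^{(\gamma-1)s}\Big)^{1/s}\Big\|_{L^p(\omega)}\lesssim\|b\|_{p,s},\qquad s\in\{q,2\}.\tag{2.4}$$
Since $|k_I|\le1$, the same holds with $K_I$ in place of $k_I^{\gamma-1}$.

If $\omega\in\mathcal D$, take $N$ from (2.1) and put $E_I=S(I)\cap\{|z|\le1-2^{-N}|I|\}$. On one grid these sets have bounded overlap, and $\mathcal M1_{E_I}\ge1/2$ on $S(I)$. So (2.3) gives, for $b$ supported on one grid and all $s>0$,
$$\|b\|_{p,s}\lesssim\big\|\sup_Ib_I1_{E_I}\big\|_{L^p(\omega)}\qquad(\omega\in\mathcal D).\tag{2.5}$$

**Lemma 2.** *For any nonnegative function $F$ on arcs, $\sum F(I)b_I^q\le[F]\,\|b\|_{p,q}^q$. Conversely, let $s>0$. If $\sum F(I)b_I^q\le C\|b\|_{p,s}^q$ for all finitely supported $b$, then $[F]\lesssim C$.*

*Proof.* The sum is at most $\int F^*\sum b_I^q1_{S(I)}\,d\omega$, so the first claim follows from Hölder's inequality.

For the converse, testing on one arc shows that $F$ is finite and settles the case $p=q$. Let $q<p$ and $P=p/(p-q)$. The sets $S(I)$ are relatively open, so countably many arcs determine $F^*$. By monotone convergence we may assume that $F$ is finitely supported.

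Let $\mathcal F_k=\{I:2^k<F(I)/\omega(S(I))\le2^{k+1}\}$, and choose $\mathcal F_k'$ as in (2.2). Put $b_I=2^{k/(p-q)}$ on $\mathcal F_k'$ and $b_I=0$ elsewhere. Then $\sum F(I)b_I^q\gtrsim[F]^P$. Summing a geometric series gives
$$\Big(\sum b_I^s1_{S(I)}\Big)^{1/s}\lesssim(F^*)^{1/(p-q)}.$$
Hence $[F]^P\lesssim C[F]^{P-1}$. ∎

## 3. Variation inequalities, including the endpoint

Put $L_2=L$, and $L_s=1$ for $s>2$. For $x=(x_0,\dots,x_N)$ and $s\ge2$, define
$$v_s(x)=\sup_\pi\Big(\sum_{(k,l]\in\pi}\frac{|x_l-x_k|^s}{L_s(l-k)}\Big)^{1/s}.$$
Here $\pi$ ranges over families of disjoint intervals with integer endpoints. This is a seminorm, and
$$v_s(x)\le2\|x\|_{\ell^2},\qquad v_s(xy)\le\|x\|_\infty v_s(y)+\|y\|_\infty v_s(x).\tag{3.1}$$

**Lemma 3.** *For $s\ge2$, every dyadic martingale $(X_k)_{k\le N}$ satisfies $\mathbb E\,v_s(X)^2\lesssim\mathbb E|X_N|^2$, uniformly in $N$.*

*Proof.* For $s>2$ this is Lépingle's inequality [Le]. Let $s=2$; we may assume $X$ is real. Recall that a dyadic martingale difference has predictable modulus and a conditionally symmetric sign.

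*Step 1: counting fast intervals.* Let $Y$ be a real dyadic martingale with differences $|y_i|\le\sqrt t$. Let $\lambda>0$ satisfy $u:=\lambda^2/t\ge1$. Call $(k,l]$ *fast* if
$$|Y_l-Y_k|\ge3\lambda\quad\text{and}\quad\sum_{k<i\le l}y_i^2<t.$$
Let $Z$ be the largest number of disjoint fast intervals. We claim
$$\lambda^2\,\mathbb EZ\lesssim e^{-u/8}\,\mathbb E\sum y_i^2.\tag{3.2}$$

Put $\tau_0=0$. Let $\tau_{j+1}$ be the first $k>\tau_j$ at which $|Y_k-Y_{\tau_j}|\ge\lambda$ or $\sum_{\tau_j<i\le k}y_i^2\ge t$. If there is no such $k$, put $\tau_{j+1}=N$. Write
$$D_j=Y_{\tau_{j+1}}-Y_{\tau_j},\qquad A_j=\sum_{\tau_j<i\le\tau_{j+1}}y_i^2\le2t.$$
Call $\tau_{j+1}$ *marked* if $|D_j|\ge\lambda$.

Every fast interval $(k,l]$ contains a marked time. Suppose not, and let $\tau_j\le k<\tau_{j+1}$. The displacement from $k$ to $\min(l,\tau_{j+1})$ is less than $2\lambda$. If $\tau_{j+1}<l$, then $\tau_{j+2}\ge l$, since otherwise $A_{j+1}\ge t$. So the remaining displacement is less than $\lambda$. This contradicts fastness.

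Since $\cosh x\le e^{x^2/2}$, optional stopping gives $\mathbb E[\cosh(\theta D_j)e^{-\theta^2A_j/2}]\le1$ for $\theta>0$. Therefore
$$(\cosh\theta\lambda-1)e^{-\theta^2t}\,\mathbb P(|D_j|\ge\lambda)\le\mathbb E\big[1-e^{-\theta^2A_j/2}\big]\le\tfrac12\theta^2\,\mathbb EA_j.$$
With $\theta=\lambda/(2t)$, this gives $\lambda^2\mathbb P(|D_j|\ge\lambda)\lesssim u^2e^{-u/4}\mathbb EA_j$. Summing over $j$ proves (3.2).

*Step 2: decomposition by size.* Let $x_i$ be the differences of $X$. For $\lambda\in2^{\mathbb Z}$ and integers $j\ge1$, put $t=\lambda^2/(16j)$. Let $Z_{\lambda,j}$ be the count from Step 1 for the martingale with differences
$$x_i1_{\{\lambda2^{-2^j}<|x_i|\le\sqrt t\}}.$$

Take $(k,l]$ with $X_l\ne X_k$. Choose $\lambda$ with $4\lambda\le|X_l-X_k|<8\lambda$, and the least $j\ge1$ with $l-k\le2^{2^j}$. Then $j\lesssim L(l-k)$.

If $\sum_{k<i\le l}x_i^2\ge t$, then $|X_l-X_k|^2\lesssim L(l-k)\sum_{k<i\le l}x_i^2$. Otherwise no difference in $(k,l]$ exceeds $\sqrt t$, and the omitted small differences contribute at most $\lambda$. The interval is then fast for the truncated martingale. Consequently
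$$v_2(X)^2\lesssim\sum_ix_i^2+\sum_{j,\lambda}\lambda^2Z_{\lambda,j}.$$
For fixed $j$, each $x_i$ is retained for at most $2^j$ values of $\lambda$. By (3.2), the last sum has expectation $\lesssim\sum_j2^je^{-2j}\,\mathbb E\sum x_i^2\lesssim\mathbb E|X_N|^2$. ∎

Fix a grid. Let $I_k(\xi)$ be its arc of generation $k$ containing $\xi$. Write $a_k=a_k(\xi)=a_{I_k(\xi)}$, and let $\mathbb E_k$ be the corresponding conditional expectation. Put $o_I(f)=|I|\sup_{U_I}|f'|$ and $f_R(z)=f(Rz)$.

For $R=1-2^{-N-5}$ and every $p>0$,
$$\Big\|\Big(\sum_{k\le N}o_{I_k}(f)^2\Big)^{1/2}\Big\|_{L^p(m)}\lesssim\|f_R\|_{H^p}.\tag{3.3}$$
Indeed, $o_I^2$ is bounded by a constant times the integral of $|f'|^2$ over the $|I|/16$-neighbourhood of $U_I$. For $I=I_k(\xi)$, $k\le N$, these neighbourhoods have bounded overlap. They lie in $R\,\Gamma(\xi)$, where $\Gamma(\xi)$ is a Stolz region of fixed aperture. So (3.3) follows from the bound of the Lusin area function in $L^p$ by the $H^p$ norm [FS].

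**Lemma 4.** *For $h\in L^2(m)$, identified with its Poisson extension,*
$$\sum_{k\ge0}\|h(a_k)-\mathbb E_kh\|_2^2\lesssim\|h\|_2^2.$$

*Proof.* By linearity and conjugation, assume $h\in H^2$ and $h(0)=0$. By (3.3) we may replace $h(a_k(\xi))$ by $h(r_k\xi)$, where $r_k=1-2^{-k}$. Write $h=\sum_{j\ge0}h_j$, where $h_j$ has spectrum in $[2^j,2^{j+1})$.

If $j\le k$, both $h_j(r_k\cdot)$ and $\mathbb E_kh_j$ are within $C2^{j-k}\|h_j\|_2$ of $h_j$, by Parseval's identity and Poincaré's inequality.

If $j>k$, then $\|h_j(r_k\cdot)\|_2\le e^{-2^{j-k}}\|h_j\|_2$. Also, if $P_j$ is the mean-zero primitive of $h_j$ on $\mathbb T$,
$$\|\mathbb E_kh_j\|_2^2\lesssim2^k\sum_{|I|=2^{-k}}\sup_I|P_j|^2\lesssim2^k\big(2^k\|P_j\|_2^2+\|P_j\|_2\|h_j\|_2\big)\lesssim2^{k-j}\|h_j\|_2^2.$$
Thus $\|h_j(r_k\cdot)-\mathbb E_kh_j\|_2\lesssim2^{-|j-k|/2}\|h_j\|_2$. Young's convolution inequality finishes the proof. ∎

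**Lemma 5.** *Put $\mathcal V f(\xi)=v_s((f(a_k(\xi)))_{k\le N})$ and $R=1-2^{-N-5}$. For analytic $f$, all $p>0$ and $s\ge2$, we have $\|\mathcal Vf\|_{L^p(m)}\lesssim\|f_R\|_{H^p}$, uniformly in $N$.*

*Proof.* Lemmas 3 and 4 and (3.1) show that $\mathcal V$ is bounded on $L^2(m)$.

Let $J$ be a grid arc of generation $j$. Split $h=h_1+h_2$ with $h_1=h1_{3J}$. Put $\mu_J=\inf_J(M|h|^2)^{1/2}$, where $M$ is the Hardy–Littlewood maximal operator. By the $L^2$ bound, the mean of $\mathcal Vh_1$ over $J$ is $O(\mu_J)$.

For $k\le j$, the value $h_2(a_k(\xi))$ is constant on $J$. For $k>j$ and $\xi\in J$, the Poisson kernel estimate gives $|h_2(a_k(\xi))|\lesssim2^{j-k}\mu_J$. By (3.1), $\mathcal Vh_2$ is within $O(\mu_J)$ of a constant on $J$.

So the dyadic sharp function satisfies $(\mathcal Vh)^\#\lesssim(M|h|^2)^{1/2}$. The Fefferman–Stein inequality $\|u\|_p\lesssim\|u^\#\|_p+\|u\|_1$ now gives $\|\mathcal Vh\|_p\lesssim\|h\|_p$ for $p>2$.

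Every $f\in H^p$ factors as $f_1f_2$ with $\|f_i\|_{H^{2p}}^2=\|f\|_{H^p}$. By (3.1), Cauchy–Schwarz and the nontangential maximal theorem, the bound on $H^{2p}$ implies the bound on $H^p$. Hence $\|\mathcal Vf\|_p\lesssim\|f\|_{H^p}$ for all $p>0$.

Finally, apply this to $f_R$. The errors satisfy $|f(a_k)-f_R(a_k)|\le o_{I_k}(f)$ for $k\le N$, and are controlled by (3.1) and (3.3). ∎

**Proposition 6.** *Let $\omega$ be admissible, $s\ge2$ and $f\in A^p_\omega$. On each grid there are numbers $c_I=c_I(f)\ge o_I(f)$, with $c_{\mathbb T}\ge|f(0)|$, such that $\|c\|_{p,s}\lesssim\|f\|_{A^p_\omega}$ and*
$$|f(a_I)-f(a_J)|^s\le L_s\Big(\log_2\frac{|J|}{|I|}\Big)\sum_{I\subseteq I'\subsetneq J}c_{I'}^s\qquad(I\subsetneq J).\tag{3.4}$$
*For fixed $I$, $c_I(f)\to0$ as $f\to0$ locally uniformly.*

*Proof.* Let $V_I$ be $v_s$ of the values $f(a_J)$ along the chain from $\mathbb T$ to $I$. Let $\widehat I$ be the parent of $I$. Put
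$$c_{\mathbb T}^s=|f(0)|^s+o_{\mathbb T}^s,\qquad c_I^s=V_I^s-V_{\widehat I}^s+o_I^s.$$
Appending one interval to an optimal family for $V_J$ proves (3.4). The last assertion is clear.

For $0<r<1$, let $N$ be the largest integer with $2^{-N}>1-r$. At $r\xi$, the sum $\sum c_I^s1_{S(I)}$ telescopes to $|f(0)|^s+V_{I_N}^s+\sum_{k\le N}o_{I_k}^s$. Put $\mathfrak m(r)=\|f_r\|_{H^p}^p$. By (3.3) and Lemma 5, for a weight $\omega$,
$$\|c\|_{p,s}^p\lesssim\int\mathfrak m\Big(1-\frac{1-|\zeta|}{32}\Big)d\omega(\zeta)\lesssim\int\mathfrak m(|\zeta|)\,d\omega(\zeta)=\|f\|^p_{A^p_\omega}.$$
The second inequality follows by comparing level sets, since $\mathfrak m$ is nondecreasing and $W(32t)\lesssim W(t)$. For $\omega=m$, let $N\to\infty$ instead. ∎

## 4. Pointwise estimates for finite sums

Let $\Lambda f=\sum_{j=1}^nu_jf(z_j)$. For any arc $I$, put
$$w_I(z)=zk_I(z),\qquad e_{I,i}=K_Iw_I^i,\qquad\lambda_I=\max_{0\le i<n}|\Lambda e_{I,i}|.$$
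We have $|w_I|\le1$ on $\overline{\mathbb D}$. For $z\in\overline{S(I)}$ and $z'\in\mathbb D$, we have $|k_I(z)|\asymp1$ and
$$|w_I(z)-w_I(z')|=\frac{|I|\,|z-z'|}{|1-\overline{a_I}z|\,|1-\overline{a_I}z'|}\gtrsim\min\Big(1,\frac{|z-z'|}{|I|}\Big).\tag{4.1}$$

Fix a good grid for $z_1,\dots,z_n$. For its arcs, define
$$\sigma_I=\sum_{z_j\in B_I}u_j,\qquad\ell_I=\sup\Big\{\Big|\sum_{z_j\in Q_I}u_jh(z_j)\Big|:h\text{ analytic on }U_I,\ |h|\le1\Big\}.$$
At most $n$ of the numbers $\ell_I$ are nonzero.

**Lemma 7.** *We have $|\sigma_I|+\ell_I\lesssim\lambda_I$. If $\Lambda f=f(z_1)-f(z_2)$, then $|\sigma_I|+\ell_I\lesssim d_I$ on the good grid, and $d_I\lesssim\lambda_I$ for all arcs.*

*Proof.* We first record an interpolation fact. Suppose $\Psi$ is analytic and bounded by $1$ on $\bigcup_jD(w_j,\varepsilon)$, where $|w_j|\le1$. Then its divided differences at distinct nodes $w_j$ are $O_{n,\varepsilon}(1)$. Indeed, if the nodes involved have diameter at most $\varepsilon/2$, use Cauchy's formula. Otherwise use the recursion for divided differences with two nodes more than $\varepsilon/2$ apart, and induct. By Newton's formula, the interpolating polynomial has degree less than $n$ and coefficients $O_{n,\varepsilon}(1)$.

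Now take either $A=\{j:z_j\in B_I\}$ and $h=1$, or $A=\{j:z_j\in Q_I\}$ and $h$ as in the definition of $\ell_I$. Goodness, applied to $I$ and its children, gives $|z_j-z_i|\ge\eta|I|/2$ for $j\in A$, $i\notin A$. By (4.1), the corresponding two groups of points $w_j=w_I(z_j)$ are uniformly separated.

For $j\in A$, the Möbius map $w_I$ is analytic on $D(z_j,|I|/8)$, where $|w_I'|\asymp|I|^{-1}$ and $|K_I|\asymp1$. By Koebe's theorem, the image contains $D(w_j,\varepsilon)$ for a fixed small $\varepsilon$. Define $\Psi=(h/K_I)\circ w_I^{-1}$ on these discs, and $\Psi=0$ on $D(w_i,\varepsilon)$ for $i\notin A$. The interpolating polynomial $P$ has bounded coefficients, so
$$\Big|\sum_{j\in A}u_jh(z_j)\Big|=|\Lambda(K_I\,P\circ w_I)|\lesssim\lambda_I.$$

Now consider a difference. If exactly one of the points lies in $B_I$, or exactly one lies in $Q_I$, then $d_I\ge\eta/2$, while $|\sigma_I|+\ell_I\le3$. Otherwise $\sigma_I=0$, and either $\ell_I=0$ or both points lie in $Q_I$. In the last case Cauchy's estimate gives $\ell_I\lesssim d_I$.

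Finally, suppose for instance that $z_1\in\overline{S(I)}$. Applying $\Lambda$ to $K_I\cdot(w_I-w_I(z_2))$ and using (4.1) gives $d_I\lesssim\lambda_I$. ∎

**Lemma 8.** *Let $c$ be given by Proposition 6 on the good grid. If $s>2$, then*
$$|\Lambda f|^s\lesssim\sum_I(|\sigma_I|+\ell_I)^sc_I^s.\tag{4.2}$$
*If $s=2$ and $\Lambda f=f(z_1)-f(z_2)$, then*
$$|\Lambda f|^2\lesssim L(\beta)\sum_Id_I^2c_I^2.\tag{4.3}$$

*Proof.* Telescoping along the ancestors of each point gives
$$\Lambda f=\sigma_{\mathbb T}f(0)+\sum_I\sum_{z_j\in Q_I}u_j\big(f(z_j)-f(a_I)\big)+\sum_{I\ne\mathbb T}\sigma_I\big(f(a_I)-f(a_{\widehat I})\big).$$
At most $n$ arcs contribute to the middle sum, and each contributes $O(\ell_Io_I)$.

In the last sum, group the arcs according to the nonempty set $\{j:z_j\in B_I\}$. There are fewer than $2^n$ groups. Each is a finite chain of consecutive generations on which $\sigma_I$ is constant. Each group therefore telescopes, and (3.4) gives (4.2).

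For a difference, only chains whose boxes contain exactly one point contribute. If that point is $z_1$, goodness gives $1-|z_1|\le|I|\le|z_1-z_2|/\eta$. Moreover,
$$\frac{|z_1-z_2|}{1-|z_1|}\le\frac4{1-|\delta|^2}\le4e^\beta.$$
So the chain has $O(1+\beta)$ members. Now (3.4) and Lemma 7 give (4.3). ∎

We shall also use the immediate estimate
$$|\Lambda f|^q\lesssim\sum_I\ell_I^q\sup_{U_I}|f|^q.\tag{4.4}$$

## 5. Proofs of the positive results

Apply Section 4 to $\Lambda f=Tf(x)$ for each $x\in\Omega$. Partition $\Omega$ into measurable sets $\Omega_g$ on which $\mathcal G_g$ is good. Put $H(I)=\int\lambda_I^q\,d\nu$. Then $F\le H$, and $G\lesssim H$ for differences.

By Montel's theorem and Fatou's lemma, a bounded $T$ is compact if and only if $\|Tf_i\|\to0$ for every bounded sequence tending to zero locally uniformly. Call such sequences *null*.

### Two general estimates

The function $\Theta(b)=\Lambda((1-bz)^{-\gamma})$ is analytic in $\mathbb D$. The number $\Lambda e_{I,i}$ is a constant multiple of $|I|^{\gamma+i}\Theta^{(i)}(\overline{a_I})$. By Cauchy's estimate and subharmonicity, $|I|^{iq}|\Theta^{(i)}(\overline{a_I})|^q$ is bounded by a constant times the mean of $|\Theta|^q$ over $D(\overline{a_I},|I|/2)$. Integrating over $\Omega$ gives
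$$H(I)\lesssim\sup\{F(J):|a_J-a_I|\le|I|/2\}.$$
For these $J$ we have $|I|/2\le|J|\le2|I|$ and $I\subset CJ$. So (2.2) gives $\omega(H^*>t)\lesssim\omega(F^*>ct)$, and likewise for truncations. Thus
$$[H]\lesssim[F],\qquad[H_\varepsilon]\lesssim[F_{2\varepsilon}].\tag{5.1}$$

Next, for each $i<n$, apply $T$ to finite sums $\sum_I\pm b_Ie_{I,i}$ with independent random signs. Use Khinchine's inequality on both sides, together with $q\le p$, $|e_{I,i}|\le|K_I|$ and (2.4). This gives
$$\int\Big(\sum_Ib_I^2\lambda_I^2\Big)^{q/2}d\nu\lesssim\|T\|^q\|b\|_{p,2}^q.\tag{5.2}$$
The estimate extends to countable families by monotone convergence.

### Proof of Theorem A

*Sufficiency.* If $q>2$, use Proposition 6 with $s=q$, and (4.2).

If $\omega\in\mathcal D$, put $c_I=\sup_{U_I}|f|$ and use (4.4). Let $c'$ be the coefficients from Proposition 6 with $s=3$. Then $c_I^3\lesssim\sum_{J\supseteq I}(c_J')^3$, so (2.5) gives $\|c\|_{p,q}\lesssim\|c'\|_{p,3}\lesssim\|f\|$.

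In both cases, Lemma 7 gives
$$\|Tf\|^q\lesssim\sum_g\sum_{I\in\mathcal G_g}H(I)c_I(f)^q,$$
with $\|c(f)\|_{p,q}\lesssim\|f\|$ on each grid. Lemma 2 and (5.1) yield $\|T\|^q\lesssim[F]$.

For a null sequence in the unit ball, the finitely many terms with $|I|>\varepsilon$ tend to zero. Hence $\limsup\|Tf_i\|^q\lesssim[H_\varepsilon]$, which proves sufficiency for compactness. For differences, Lemma 7 allows $G$ in place of $H$ throughout.

*Necessity for boundedness.* If $q>2$, the left side of (5.2) dominates $\sum b_I^qF(I)$. Lemma 2 gives $[F]\lesssim\|T\|^q$.

Let $\omega\in\mathcal D$, and let $b$ be finitely supported. For $I\in\mathcal G_g$ put $\widetilde b_I^{\,q}=\sum_Jb_J^q\sup_{U_I}|K_J|^q$. On $\Omega_g$, (4.4) and Lemma 7 give
$$\sum_Jb_J^q|TK_J|^q\lesssim\sum_I\ell_I^q\,\widetilde b_I^{\,q}\lesssim\Big(\sum_I\lambda_I^2\,\widetilde b_I^{\,2}\Big)^{q/2},$$
because at most $n$ of the $\ell_I$ are nonzero.

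For $z\in U_I$ and $\zeta\in E_I$, we have $|z-\zeta|\lesssim\min(1-|z|,1-|\zeta|)$. Hence $|K_J(z)|\asymp|K_J(\zeta)|$. By (2.5) and (2.4),
$$\|\widetilde b\|_{p,2}\lesssim\Big\|\Big(\sum_Jb_J^q|K_J|^q\Big)^{1/q}\Big\|_{L^p(\omega)}\lesssim\|b\|_{p,q}.$$
Now (5.2) and Lemma 2 again give $[F]\lesssim\|T\|^q$. In both cases $[G]\lesssim[F]$ by (5.1).

*Necessity for compactness.* Let $T$ be compact. By (5.1), it suffices to show $[F_\varepsilon]\to0$.

If $p=q$, the functions $K_I/\omega(S(I))^{1/p}$ are bounded by (2.4). They tend to zero locally uniformly as $|I|\to0$, since $\omega(S(I))\gtrsim|I|^\alpha$. This gives the claim.

If $q<p$ and $\omega$ is a weight, use $(F_\varepsilon)^*\le F^*1_{\{|\zeta|>1-\varepsilon\}}$ and dominated convergence.

Finally, let $\omega=m$ and $2<q<p$. For each $\tau>0$ there is $C_\tau$ such that
$$\|Tf\|\le\tau\|f\|_{H^p}+C_\tau\|f_{1/2}\|_{H^p}.$$
Otherwise there would be a null sequence with $\|Tf_i\|\ge\tau$. If $|I|\le\varepsilon$ and $\xi\in\mathbb T$, then $|K_I(\xi/2)|\lesssim\varepsilon|k_I(\xi)|^{\gamma-1}$. By (2.4), the proof of (5.2) therefore applies to families of such arcs with $\tau+C_\tau\varepsilon$ in place of $\|T\|$. Lemma 2 gives $[F_\varepsilon]\lesssim(\tau+C_\tau\varepsilon)^q$. Let $\varepsilon\to0$ and then $\tau\to0$. ∎

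### Proof of Theorem C(a)

The lower bound follows from (5.2) and $d_I\lesssim\lambda_I$. For the upper bound, raise (4.3) to the power $q/2$, integrate over each $\Omega_g$, and use $\|c\|_{p,2}\lesssim\|f\|$. When $q=2$, Lemma 2 gives $\mathcal R(\nu)\asymp[G]$. ∎

### Proof of Theorem B(b)

Suppose $T$ is bounded but not compact. Take a null sequence with $\|f_i\|\le1$ and $\|Tf_i\|\ge\varepsilon$. Both $f_i$ and $Tf_i$ are norm bounded and tend to zero pointwise. For fixed $h\in A^p_\omega$, the Brezis–Lieb lemma [BL], valid for all positive exponents, gives
$$\|h+f_i\|^p=\|h\|^p+\|f_i\|^p+o(1),\qquad\|Th+Tf_i\|^q=\|Th\|^q+\|Tf_i\|^q+o(1).$$
Inductively we obtain $h_N$ with $\|h_N\|^p\le2N$ and $\|Th_N\|^q\ge N\varepsilon^q/2$. Since $q<p$, this contradicts boundedness. ∎

## 6. Counterexamples

We use the grid $\mathcal G_0$.

**Lemma 9.** *There are analytic self-maps $\varphi,\psi$ of $\mathbb D$ such that the range of $(\varphi,\psi)$ contains every pair $(a_I,a_J)$ with $I,J\in\mathcal G_0$.*

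*Proof.* Enumerate the pairs as $(z_i,z_i')$. Choose distinct $x_i\in(0,1)$ inductively so that the finite Pick matrices
$$\Big(\frac{1-z_i\overline{z_j}}{1-x_ix_j}\Big),\qquad\Big(\frac{1-z_i'\overline{z_j'}}{1-x_ix_j}\Big)$$
are positive definite. This is possible: as the new point tends to $1$, the new diagonal entries tend to infinity and the other entries stay bounded. The Nevanlinna–Pick theorem and Montel's theorem give $\varphi,\psi$ with $\varphi(x_i)=z_i$ and $\psi(x_i)=z_i'$. They map into $\mathbb D$ by the maximum principle. ∎

Every finite measure $\mu$ on these pairs is thus the image under $(\varphi,\psi)$ of a finite measure $\nu$ on $\mathbb D$. All quantities in our theorems depend only on $\mu$, so it suffices to construct $\mu$. Write $\Delta f(z,z')=f(z)-f(z')$.

Let $\omega\in\widehat{\mathcal D}\setminus\mathcal D$ and $N\ge3$. Since (2.1) fails, for each $N'\ge N$ there is an integer $A\ge0$ with
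$$W_0:=W(2^{-A})<2W(2^{-A-N'})\le2W(2^{-N'}).$$
Take $N'$ so large that $NW_0^{q/p}\le1$. The annulus $\mathcal A=\{1-2^{-A-N}<|\zeta|<1\}$ has $\omega(\mathcal A)\asymp W_0$.

We need two estimates. First, if $0\le h(\xi)\le\widetilde h(r\xi)$ for almost every $r\xi\in\mathcal A$, Hölder's inequality gives
$$W_0^{q/p}\int h^q\,dm\lesssim\|\widetilde h\|_{L^p(\omega)}^q.\tag{6.1}$$
Second, if $f\in H^p$ is divisible by $z^{2^A}$, then
$$\|f\|_{A^p_\omega}^p\le\|f\|_{H^p}^p\int|z|^{p2^A}d\omega\lesssim W_0\|f\|_{H^p}^p.\tag{6.2}$$
Indeed, the integral is at most $W_0+\sum_{j\ge0}e^{-p2^j}W(2^{j+1-A})$, which is $O(W_0)$ by doubling.

### Proof of Theorem B(a)

Let $\mathbf e_{(z,z')}$ denote a unit point mass. Put
$$\mu_N=W_0^{q/p}\int_{\mathbb T}\sum_{k=A+2}^{A+N}\mathbf e_{(a_k(\xi),a_{k-1}(\xi))}\,dm(\xi).$$
This measure is finitely supported and has mass at most $1$.

Let $\vartheta=\max(0,1-q/2)<1$. We have $|f(a_k)-f(a_{k-1})|\lesssim o_{I_{k-1}}(f)$. Hölder's inequality, (6.1) and Proposition 6 give
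$$\int|\Delta f|^q\,d\mu_N\lesssim N^\vartheta\|(o_I(f))\|_{p,2}^q\lesssim N^\vartheta\|f\|_{A^p_\omega}^q.$$

On the support of $\mu_N$ we have $|\delta|\ge1/3$, and $f(z)=z^{2^A}$ has modulus at least $1/2$ at both coordinates. For this $f$, (6.2) gives
$$\int|\delta|^q|f(z)|^q\,d\mu_N\gtrsim NW_0^{q/p}\gtrsim N\|f\|_{A^p_\omega}^q,$$
and likewise for the second coordinate.

Choose $N_j$ with $2^{-j}N_j^{1-\vartheta}\to\infty$, and put $\mu=\sum_j2^{-j}N_j^{-\vartheta}\mu_{N_j}$. Then $\delta C_\varphi$ and $\delta C_\psi$ are unbounded, while the difference is bounded. It is also compact: for a null sequence, each summand of $\int|\Delta f_i|^q\,d\mu$ tends to zero and is $O(2^{-j})$. ∎

### Proof of Theorem C(b)

Let $V(x)=\sup_\pi(\sum_{(k,l]\in\pi}|x_l-x_k|^2)^{1/2}$ be the unweighted square variation. It is a seminorm with $V(x)\le2\|x\|_{\ell^2}$. We use Qian's theorem [Q], sharpened in [LL, Theorem 1]: there is $c>0$ such that the first $N$ partial sums of independent random signs satisfy $V^2\ge cN\log\log N$ with probability tending to $1$.

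*Construction.* Let $h$ be the sum of the Rademacher functions of generations $A+1,\dots,A+N$. Let $f$ be analytic with $f(0)=0$ and real part the Poisson extension of $h$. Khinchine's inequality and M. Riesz's theorem, at the exponent $\max(p,2)$, give $\|f\|_{H^p}\lesssim\sqrt N$. By periodicity, $f$ is divisible by $z^{2^A}$. So (6.2) gives
$$\|f\|_{A^p_\omega}\lesssim W_0^{1/p}\sqrt N.$$

Put $V(\xi)=V((f(a_k(\xi)))_{A\le k\le A+N})$. For large $N$, Qian's theorem, Lemma 4 and Chebyshev's inequality show that $V(\xi)^2\gtrsim NL(N)$ on a set of measure at least $1/2$.

Choose an optimal family $\pi(\xi)$, depending only on $I_{A+N}(\xi)$, and discard intervals with zero increment. Put $t_{k,l}=|f(a_l)-f(a_k)|^2/V(\xi)^2$, so that $\sum_{\pi(\xi)}t_{k,l}\le1$. Define
$$\mu_N=W_0^{q/p}\int_{\mathbb T}\sum_{(k,l]\in\pi(\xi)}t_{k,l}^{1-q/2}\,\mathbf e_{(a_l,a_k)}\,dm(\xi).$$
Its mass is at most $1$. Consecutive points $a_k$ are at bounded hyperbolic distance, so $\beta\le C_0N$ on its support. Moreover,
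$$\int|\Delta f|^q\,d\mu_N=W_0^{q/p}\int V^q\,dm\gtrsim L(N)^{q/2}\|f\|_{A^p_\omega}^q.\tag{6.3}$$

*The tests stay bounded.* Let $J$ be any arc, $\zeta=r\xi\in\mathcal A$, and $1\le k\le A+N$. On the segment $[a_{k-1}(\xi),a_k(\xi)]$ we have $1-|z|\ge2^{-k}$ and $|z-\zeta|\lesssim2^{-k}$. Also $|e_{J,i}'(z)|\lesssim|J|^\gamma|1-\overline{a_J}z|^{-\gamma-1}$ for $i=0,1$. Therefore
$$|e_{J,i}(a_k)-e_{J,i}(a_{k-1})|\lesssim\frac{2^{-k}|J|^\gamma}{(2^{-k}+|1-\overline{a_J}\zeta|)^{\gamma+1}}.$$
The $\ell^{\min(1,q)}$ quasi-norm in $k$ of the right side is $O(|K_J(\zeta)|)$. Since the intervals in $\pi(\xi)$ are disjoint,
$$\sum_{(k,l]\in\pi(\xi)}\lambda_J(a_l,a_k)^s\lesssim|K_J(\zeta)|^s,\qquad s\in\{q,2\}.\tag{6.4}$$

Take $s=q$. Using $t_{k,l}\le1$, (6.1) and (2.4), we get $\sum b_J^qH(J)\lesssim\|b\|_{p,q}^q$ for the measure $\mu_N$. By Lemma 2, $[F]+[G]\lesssim[H]\lesssim1$, uniformly in $N$.

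Take $s=2$. Hölder's inequality and $d_J\lesssim\lambda_J$ give
$$\sum_{\pi(\xi)}t_{k,l}^{1-q/2}\Big(\sum_Jb_J^2d_J(a_l,a_k)^2\Big)^{q/2}\lesssim\Big(\sum_Jb_J^2|K_J(\zeta)|^2\Big)^{q/2}.$$
By (6.1) and (2.4), $\mathcal R(\mu_N)\lesssim1$.

*Conclusion.* Choose $N_j$ with $2^{-j}(L(N_j)/\Phi(C_0N_j))^{q/2}\to\infty$, and put
$$\mu=\sum_j2^{-j}\Phi(C_0N_j)^{-q/2}\mu_{N_j}.$$
The quantities $\mathcal R$, $[F]$ and $[G]$ are countably subadditive in the measure. So $\mathcal R(\Phi(\beta)^{q/2}\mu)$, $[F]$ and $[G]$ are finite. By (6.3), the difference operator is unbounded. ∎
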